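\documentclass[a4paper,leqno]{article}
\usepackage[a4paper,centering,vscale=0.77,hscale=0.77]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\df}{\mathrm{d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\sM}{\mathscr{M}}

\begin{document}

\title{No blow-up by a linear mass-preserving noise of first order for the nonlinear Schr\"odinger equation, in any dimension and for any power}
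\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the focusing or defocusing Schr\"odinger equation on $\T^d$ with nonlinearity $|u|^{2\sigma}u$. For every $d\ge1$ and $\sigma\in\mathbb N$ we construct a Stratonovich noise which is \emph{linear} in the unknown, \emph{preserves the mass} along every path, and makes the equation globally well posed, with probability one, for every bounded initial datum. Smooth solutions remain smooth. The noise is of first order for all $d$ and $\sigma$: its It\^o correction is $\nu\Delta$ at high frequencies, and $\nu$ need only exceed an explicit threshold independent of the datum. For the cubic equation, in any dimension, independent Brownian phases on the Fourier modes are enough.
\end{abstract}

\tableofcontents

\section{Introduction}

Solutions of the nonlinear Schr\"odinger equation (NLS) may concentrate and cease to exist in finite time, see \cite{Caz,SS}. A basic question of the stochastic theory is whether random fluctuations can stop this collapse. We address it on the torus $\T^d=(\mathbb R/2\pi\mathbb Z)^d$, $d\ge1$, for the equation
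\begin{equation}\label{NLS}
\begin{cases}
\df u+\big[\im\Delta u+\im\alpha|u|^{2\sigma}u\big]\,\df t=\im\circ\df\cW\,u,\qquad t>0,\\
u(0)=u^0.
\end{cases}
\end{equation}
Here $\sigma\in\mathbb N$ and $\alpha\in\mathbb R$, with $\alpha>0$ in the focusing case. The process $\cW$ is a Brownian motion with values in symmetric operators on $L^2(\T^d)$, and the differential is that of Stratonovich. The noise is therefore linear in $u$ and conservative: it leaves the mass $\|u\|_{L^2}^2$ unchanged. We say that it has order $\gamma$ if $\E\|\cW(1)u\|_{L^2}^2\le C\|u\|^2_{H^\gamma}$. A random potential has order $0$, a transport noise has order $1$, and white noise dispersion has order $2$.

Our main result is that, for all $d$ and $\sigma$, one fixed noise of this kind, of order $1$, prevents blow-up almost surely for all bounded initial data. We first place it among the earlier results.

\subsection{Blow-up in the deterministic equation}

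For $\cW=0$, equation \eqref{NLS} is locally well posed in $H^s$, $s>\frac d2$. In the focusing case blow-up appears at the mass-critical power $d\sigma=2$; see \cite{OT} for the circle. Slightly above this power, on $\mathbb R^d$, there are open sets of data which blow up at the self-similar rate \cite{MRS}.

The defocusing sign gives no protection at energy-supercritical powers. Singular solutions were found in \cite{MRRS}, on $\T^8$ for the cubic equation in \cite{CGSS}, and in dimensions three to five in \cite{BCGS}. The preprint \cite{OpenAI} obtains an open set of blow-up data on $\T^{12}$. The global solutions constructed by Sy \cite{Sy} for large powers exist for almost every datum with respect to particular invariant measures.

\subsection{No blow-up by noise}

The starting point of this work is the paper of Brze\'zniak, Ferrario, Maurelli and Zanella \cite{BFMZ}. They prove almost sure global existence on $\T^d$, for all $\sigma\in\mathbb N$ and all data in $H^s$, $s>\frac d2$, when the right-hand side of \eqref{NLS} is replaced by a suitable It\^o term $\phi(u)\,\df W$. A typical choice is $\phi(u)=a(1+\|u\|_{L^\infty})^bu$ with $b>\sigma$. Such a noise is superlinear, its intensity is tuned to the current size of the solution, and it does not conserve the mass. Under their strongest assumption it drives every solution to zero. Nonlinear noises are also used in \cite{Bag,BMX,TW}.

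Linear noises have given weaker conclusions. A large non-conservative noise prevents blow-up with high probability, for powers up to the energy-critical one \cite{BRZ,SZZ}. A nondegenerate conservative random potential does not prevent it: in the focusing supercritical case blow-up has positive probability \cite{dBD}. White noise dispersion is linear and conservative, and it gives almost sure global existence on $\mathbb R^d$ at the mass-critical power \cite{DT,DR}.

In fluid dynamics, Galeati \cite{Gal} and Flandoli and Luo \cite{FL} observed that a conservative noise at very high frequency acts on the large scales as a viscosity; see also \cite{FGL,Agr}. This yields regularity with probability $1-\varepsilon$, for a noise chosen according to $\varepsilon$ and to the size of the datum.

We know of no linear conservative noise in the literature that prevents blow-up almost surely for the NLS with arbitrary power.

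\subsection{Main results}

The simplest noise we consider rotates each Fourier coefficient $\hat u(k)$ by an independent Brownian phase of variance $2\nu|k|^{2\gamma}t$. Noises of this type are used in wave turbulence \cite{Faou,ST}. A wave of unit mass concentrated at frequency $N$ evolves at the nonlinear rate $N^{d\sigma}$, so scaling suggests that one needs the order $\gamma>d\sigma/2$. We check in Theorem \ref{thmP}(ii) that this order suffices, for any $\nu>0$.

The main point of the paper is that this scaling requirement can be removed. Order one is enough for all $d$ and $\sigma$, if the noise is allowed to mix the modes within frequency shells (Theorem \ref{thmS}). For the cubic equation, in every dimension, the phase noise of order one is already enough (Theorem \ref{thmP}(i)).

The reason is that the nonlinear term does not change $|u|$. When $\gamma=1$ the drift of the It\^o equation is of Ginzburg--Landau type, and it decreases the $L^p$ norms if $\nu$ is large enough. This is a classical observation, see \cite{DGL}, and \cite{KN} for additive noise. It cannot be applied directly, since a conservative noise gives back all the mass that its It\^o correction removes. In the balance of $\|u\|_{L^p}^p$ this produces a term
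\begin{equation}\label{heating}
\nu\,\|\nabla u\|_{L^2}^2\int_{\T^d}|u|^{p-2}\,\df x ,
\end{equation}
which the dissipation does not control. For $\sigma=1$ we close the estimate by coupling $\|\nabla u\|_{L^2}^2$ with $\|u\|_{L^4}^4$.

For general $\sigma$ we take a sparse sequence of very long shells $\{N<|k|\le N^L\}$. Mass that enters such a shell is spread over all its modes, most of which lie near the top. It becomes a field $z$ of moderate amplitude and very high frequency, all of whose monomials $z^a\bar z^b$ with $a\ne b$ are small in $H^{-1}$. By gauge invariance, only these monomials affect the $L^p$ norm of $u-z$. Each long shell thus provides a level that the amplitude is unlikely to cross, and the probability of crossing tends to zero along the sequence.

The idea of sending mass to high frequencies comes from \cite{Gal,FL}, and that of subtracting the stochastic convolution from \cite{DPD}. The gain of integrability under random rotations of a spectral window is familiar from \cite{BL}.

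Three limitations should be stated. The noise is nonlocal in space and is built for this purpose. The shell noise preserves $C^\infty$, but it sends $H^s$ only into $H^{s/\kappa}$ for a fixed $\kappa$; the phase noise has no such loss. Finally, we expect that order one is optimal, but we do not prove it (Remark \ref{remopt}).

\smallskip
Section \ref{S2} contains the setting and the statements. The linear stochastic equation is studied in Section \ref{S3}. The a priori estimates are derived in Section \ref{S4}, and the theorems are proved in Section \ref{S5}. Two deterministic lemmas are placed in Appendix \ref{SA}.

\section{Mathematical setting, assumptions and main results}\label{S2}

The torus carries its normalized measure, $e_k(x)=e^{\im k\cdot x}$, and $\hat u(k)=\int u\,\overline{e_k}$. We write $\|\cdot\|_p$ for the norm of $L^p=L^p(\T^d;\mathbb C)$ and $F(u)=|u|^{2\sigma}u$. Two exponents are fixed throughout:
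\begin{equation}\label{exps}
q=8d\sigma,\qquad \frac1\ell=\frac12-\frac1{4d},\qquad\text{so that}\quad\frac12=\frac1\ell+\frac{2\sigma}q .
\end{equation}
The final time $T\ge1$ is arbitrary. Constants $C$ may depend on $T$, on the exponents, and on the parameters of the equation and of the noise.

\subsection{The linear operator}

Let $A=-\Delta$. For $\nu>0$ and $\gamma\ge1$ put $S(t)=e^{t(\im A-\nu A^\gamma)}$. Then
\begin{equation}\label{smoothing}
\|S(t)f\|_b\le C\,t^{-\frac d{2\gamma}(\frac1a-\frac1b)}\|f\|_a,\qquad 1\le a\le b\le\infty,\quad 0<t\le T .
\end{equation}
Indeed, the kernel of $S(t)$ is the periodization of $t^{-d/2\gamma}g_t(t^{-1/2\gamma}x)$, where $g_t$ has Fourier transform $\exp(\im t^{1-1/\gamma}|\eta|^2-\nu|\eta|^{2\gamma})$. This function has $d+1$ derivatives in $L^1(\mathbb R^d)$, uniformly in $t\le T$. Hence $|g_t(x)|\le C(1+|x|)^{-d-1}$, and Young's inequality gives \eqref{smoothing}.

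\subsection{Frequency shells and the nonlinear operator}

We fix radii $(n_j)_{j\ge0}$ subject to the following assumption.
\begin{enumerate}[label=\textbf{(H1)},ref=\textbf{(H1)}]
\item\label{H1} $n_0\ge1$, and $2n_{j-1}\le n_j\le C2^{\kappa j}$ for all $j\ge1$ and some constants $C,\kappa$.
\end{enumerate}
The shells are $\Sigma_0=\{k\in\mathbb Z^d:|k|\le n_0\}$ and $\Sigma_j=\{k\in\mathbb Z^d:n_{j-1}<|k|\le n_j\}$. Let $\Pi_j$ be the Fourier projection on $\Sigma_j$. With constants depending only on $d$,
\begin{equation}\label{count}
\#\Sigma_j\simeq n_j^d,\qquad \sum_{k\in\Sigma_j}|k|^2\simeq n_j^{d+2},\qquad j\ge1 .
\end{equation}
For $s\ge0$ we define the Hilbert space $\cH^s$ by
\[
\|u\|_{\cH^s}^2=\sum_{j\ge0}4^{sj}\|\Pi_ju\|_2^2 .
\]
By \ref{H1}, $H^s\subset\cH^s\subset H^{s/\kappa}$. In particular $\bigcap_s\cH^s=C^\infty$. If $n_j=2^jn_0$, then $\cH^s=H^s$.

Let $\chi:\mathbb R^d\to[0,1]$ be smooth and even, equal to $1$ for $|\eta|\le\frac12$ and to $0$ for $|\eta|\ge1$. The Fourier multipliers $\chi_n$ with symbol $\chi(k/n)$, $n\ge1$, are bounded on every $L^a$, uniformly in $n$. Put $Q_j=I-\chi_{n_j}$ for $j\ge0$ and $Q_j=I$ for $j<0$. Set
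\[
\|u\|_{s,a}^2=\sum_{j\ge-1}4^{sj}\|Q_ju\|_a^2\quad(s>0),\qquad\|u\|_{0,a}=\|u\|_a .
\]
The operator $Q_j$ vanishes on the shells of index less than $j$, and is the identity on those of index greater than $j$. Thus $\|\cdot\|_{s,2}$ is equivalent to $\|\cdot\|_{\cH^s}$.

\begin{lemma}\label{lemF}
Let $s\ge0$ and $(a,b)=(2,\infty)$ or $(a,b)=(\ell,q)$. Then
\[
\Big\|\prod_{i=0}^{2\sigma}u_i\Big\|_{\cH^s}\le C\sum_{i=0}^{2\sigma}\|u_i\|_{s,a}\prod_{i'\ne i}\|u_{i'}\|_b .
\]
In particular $F$ is Lipschitz on bounded subsets of $\cH^s$ if $s>\kappa d/2$, and
\begin{equation}\label{tame}
\|F(u)\|_{\cH^s}\le C\|u\|_q^{2\sigma}\|u\|_{s,\ell},\qquad
\|F(u_1)-F(u_2)\|_2\le C\big(\|u_1\|_q^{2\sigma}+\|u_2\|_q^{2\sigma}\big)\|u_1-u_2\|_\ell .
\end{equation}
\end{lemma}

\begin{proof}
For $s=0$ this is H\"older's inequality. Let $s>0$, and fix an integer $c$ with $2^c\ge4\sigma+2$. If $j\ge c$, the function $\prod_i\chi_{n_{j-c}}u_i$ has frequencies at most $n_j/2$, so it is annihilated by $Q_j$. Subtracting it and telescoping, we get
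\[
\Big\|Q_j\prod_iu_i\Big\|_2\le C\sum_i\|Q_{j-c}u_i\|_a\prod_{i'\ne i}\|u_{i'}\|_b .
\]
The same bound is obvious for $j<c$. Multiply by $2^{sj}$ and take the $\ell^2$ norm in $j$. For the statements on $F$, note that all the norms are invariant under complex conjugation.
\end{proof}

\subsection{The stochastic forcing term}

We work on a filtered probability space satisfying the usual conditions. Partition $\{k\in\mathbb Z^d:|k|>n_0\}$ into finite sets, called blocks. To each block $B$ attach an independent Hermitian Brownian motion $(H_{kk'})_{k,k'\in B}$, that is,
\[
H_{k'k}=\overline{H_{kk'}},\qquad \df\langle H_{k_1k_2},H_{k_3k_4}\rangle=\delta_{k_1k_4}\delta_{k_2k_3}\,\df t .
\]
Brackets of complex martingales are bilinear. In the basis $(e_k)$ the operator $\cW$ has entries
\begin{equation}\label{noise}
\cW_{kk'}=\sqrt{\frac{2\nu}{Z_B}}\;|k|^\gamma|k'|^\gamma H_{kk'}\quad(k,k'\in B),\qquad Z_B=\sum_{k\in B}|k|^{2\gamma},
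\end{equation}
and all its other entries vanish. Its law is invariant under translations, and
\begin{equation}\label{order}
\E\|\cW(1)u\|_2^2=2\nu\sum_{|k|>n_0}|k|^{2\gamma}|\hat u(k)|^2 .
\end{equation}
We use two partitions.
\begin{itemize}
\item \emph{Shell noise.} Here $\gamma=1$ and the blocks are the shells $\Sigma_j$, $j\ge1$.
\item \emph{Phase noise.} Here $\gamma\ge1$, $n_j=2^jn_0$, and the blocks are single points. The noise acting on $\hat u(k)$, $|k|>n_0$, is $\im\sqrt{2\nu}\,|k|^\gamma\hat u(k)\circ\df H_{kk}$, with independent real Brownian motions $H_{kk}$.
\end{itemize}
For the shell noise we require that some shells be long. The integer $L\ge2$ will be specified in Theorem \ref{thmS}.
\begin{enumerate}[label=\textbf{(H2)},ref=\textbf{(H2)}]
\item\label{H2} $n_j\ge n_{j-1}^L$ for infinitely many $j$.
\end{enumerate}

\begin{remark}
Assumptions \ref{H1} and \ref{H2} are compatible. Take any $n_0\ge2$. Put $n_j=n_{j-1}^L$ if $j=(2L)^m$ for some $m\ge1$, and $n_j=2n_{j-1}$ otherwise. The numbers $a_m=\log_2n_{(2L)^m}$ satisfy $a_m\le L(a_{m-1}+(2L)^m)$. Hence $a_m\le C(2L)^m$, and $\log_2n_j\le Cj$ for $j\ge1$.
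\end{remark}

From \eqref{noise} we get $\sum_{k'}\df\langle\cW_{kk'},\cW_{k'k''}\rangle=2\nu|k|^{2\gamma}\delta_{kk''}\,\df t$ for $|k|>n_0$. The It\^o form of \eqref{NLS} is therefore
\begin{equation}\label{Ito}
\df u=\big[(\im A-\nu A^\gamma)u+f_0-\im\alpha F(u)\big]\df t+\df\xi,\qquad f_0=\nu A^\gamma\Pi_0u,\qquad \df\xi=\im\,\df\cW\,u .
\end{equation}
If $k,k'$ belong to the same block $B$, then
\begin{equation}\label{brackets}
\begin{split}
\df\big\langle\hat\xi(k),\overline{\hat\xi(k')}\big\rangle&=\delta_{kk'}\,\frac{2\nu|k|^{2\gamma}}{Z_B}\sum_{k''\in B}|k''|^{2\gamma}|\hat u(k'')|^2\,\df t,\\
\df\big\langle\hat\xi(k),\hat\xi(k')\big\rangle&=-\frac{2\nu}{Z_B}\,|k|^{2\gamma}|k'|^{2\gamma}\,\hat u(k)\hat u(k')\,\df t .
\end{split}
\end{equation}
Both brackets vanish for modes in different blocks.

\subsection{Statement of the main results}

\begin{definition}
A \emph{global strong solution} of \eqref{NLS} is an adapted process $u$, with paths in $C([0,\infty);L^2)\cap L^q_{\rm loc}([0,\infty);L^q)$ and $u(0)=u^0$, such that the projection of \eqref{Ito} on each shell holds in integral form.
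\end{definition}

For $p\ge2$ we introduce the increasing function
\[
\nu_*(p)=\frac{p-2}{2\sqrt{p-1}} .
\]

\begin{theorem}\label{thmS}
Let $d\ge1$, $\sigma\in\mathbb N$ and $\nu>\nu_*(\max\{d\sigma,2\})$. There is an integer $L=L(d,\sigma,\nu)$ such that, for every shell noise satisfying \ref{H1} and \ref{H2}, every $\alpha\in\mathbb R$ and every $u^0\in L^\infty$, equation \eqref{NLS} has a pathwise unique global strong solution. Almost surely, $\|u(t)\|_2=\|u^0\|_2$ for all $t\ge0$.

If in addition $u^0\in\cH^s$ for some $s>0$, the paths belong to $C([0,\infty);\cH^s)$. In particular, if $u^0\in C^\infty$, they belong to $C([0,\infty);C^\infty)$.
\end{theorem}

\begin{theorem}\label{thmP}
Consider the phase noise, let $d\ge1$ and $\alpha\in\mathbb R$, and assume one of the following:
\begin{enumerate}[label=(\roman*)]
\item $\sigma=1$, $\gamma=1$, $\nu>\nu_*(\max\{d,4\})$ and $u^0\in H^1\cap L^\infty$;
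\item $\sigma\in\mathbb N$, $\gamma\ge1$, $\gamma>d\sigma/2$, $\nu>0$ and $u^0\in L^\infty$.
\end{enumerate}
Then the conclusions of Theorem \ref{thmS} hold, with $\cH^s=H^s$.
\end{theorem}

\begin{remark}
In Theorem \ref{thmS} every $\nu>0$ is allowed if $d\sigma\le2$. For the cubic equation on $\T^3$ the condition is $\nu>1/(2\sqrt2)$. In both theorems $n_0$ is arbitrary, so the noise can be switched off on any finite set of modes. By \eqref{order}, for $\gamma=1$ and $\varepsilon>0$,
\[
\E\|\cW(1)u\|_2^2\le2\nu n_0^{-2\varepsilon}\|u\|^2_{H^{1+\varepsilon}} .
\]
In this sense the regularizing noise can be taken as small as we wish.
\end{remark}

\begin{remark}\label{remopt}
A self-similar collapse spends a time of order $N^{-2}$ at frequency $N$. A noise of order $\gamma<1$ has almost no effect in that time. Since such collapses can be stable \cite{MRS,OpenAI}, we expect that order one cannot be lowered. The singular solutions of the Ginzburg--Landau equation with small viscosity \cite{PS,DF} suggest that a lower bound on $\nu$ is also needed when $d\sigma>2$. We prove neither statement. We also leave open whether Theorem \ref{thmP}(i) extends to all $\sigma$.
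\end{remark}

\section{The linear stochastic equation}\label{S3}

In this section we treat the nonlinearity as a given force. On each shell, the equation $\df U=\im AU\,\df t+\im\circ\df\cW\,U$, $U(0)=I$, is a finite-dimensional linear equation with skew-adjoint coefficients. Its solution is unitary. The direct sum $U(t)$ over all shells is thus an isometry of every $\cH^s$, and it is strongly continuous in $t$.

Let $f$ be progressively measurable, with paths in $L^1_{\rm loc}([0,\infty);L^2)$. By variation of constants on each shell, the unique solution of
\begin{equation}\label{lin}
\df u=(\im Au+f)\,\df t+\im\circ\df\cW\,u,\qquad u(0)=u^0,
\end{equation}
is
\begin{equation}\label{mildU}
u(t)=U(t)\Big(u^0+\int_0^tU(r)^*f(r)\,\df r\Big).
\end{equation}
For $f=-\im\alpha F(u)$ we have $\operatorname{Re}\int\bar uf=0$, so \eqref{mildU} shows that solutions of \eqref{NLS} conserve the mass. The It\^o form of \eqref{lin} gives a second representation, $u=w+z$, where
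\begin{equation}\label{mildS}
w(t)=S(t)u^0+\int_0^tS(t-r)(f_0+f)(r)\,\df r,\qquad z=\sum_{j\ge1}z_j,\qquad z_j(t)=\int_0^tS(t-r)\,\Pi_j\df\xi(r).
\end{equation}

\subsection{The stochastic convolution}

The processes $\xi$ and $z_j$ make sense for any progressively measurable $u$ with locally bounded paths in $L^2$. Write $m_j=\|\Pi_ju\|_2^2$, and $z_\cJ=\sum_{j\in\cJ}z_j$ for $\cJ\subset\{1,2,\dots\}$.

Fix $t>0$, a finite set $\cJ$, and a Fourier multiplier $Q$ with symbol bounded by $1$. For each $x$,
\begin{equation}\label{y}
y_r(x)=\sum_{j\in\cJ}\int_0^r\big(QS(t-r')\Pi_j\df\xi(r')\big)(x),\qquad0\le r\le t,
\end{equation}
is a local martingale with $y_t=Qz_\cJ(t)$. The first bracket in \eqref{brackets} is diagonal. Hence $\df\langle y(x),\overline{y(x)}\rangle_r=c(r)\,\df r$, where $c$ \emph{does not depend on $x$}, and
\begin{equation}\label{c}
c(r)\le\sum_{j\in\cJ}\theta_j(t-r)\,m_j(r).
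\end{equation}
For the shell noise and the phase noise we may take, respectively,
\[
\theta_j(t)=\frac{2\nu n_j^2}{Z_{\Sigma_j}}\sum_{k\in\Sigma_j}|k|^2e^{-2\nu|k|^2t},\qquad
\theta_j(t)=2\nu n_j^{2\gamma}e^{-2\nu n_{j-1}^{2\gamma}t}.
\]
In both cases $\theta_j$ is decreasing and $\sup_j\int_0^\infty\theta_j<\infty$; in the first case we use \eqref{count}. We set
\[
\cT(t)=\sum_{j\ge1}\int_0^t\theta_j(t-r)\,m_j(r)\,\df r .
\]

\begin{lemma}\label{lemz}
\begin{enumerate}[label=(\roman*)]
\item Assume that $\|u(t)\|_2^2\le M$ for all $t$, and let $1<a<\infty$. Then, with $C$ independent of $\cJ$,
\[
\int_0^T\cT(t)^a\,\df t\le CM^a\quad\text{a.s.},\qquad\E\int_0^T\|z_\cJ(t)\|_{2a}^{2a}\,\df t\le CM^a ,
\]
and the series defining $z_\cJ$ converges in $L^{2a}(\Omega\times(0,T)\times\T^d)$.
\item For $s\ge0$ and $t\ge0$ we have $\displaystyle\E\|z(t)\|_{s,\ell}^2\le C\,\E\sum_{j\ge1}4^{sj}\sup_{r\le t}m_j(r)$.
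\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\varphi\ge0$ be supported in $(0,T)$, with Hardy--Littlewood maximal function $\varphi^*$. The kernels $\theta_j$ are decreasing with bounded integrals, so
\[
\int_0^T\varphi\,\cT\,\df t=\int_0^T\sum_jm_j(r)\int_r^T\theta_j(t-r)\varphi(t)\,\df t\,\df r\le CM\int_0^T\varphi^*\,\df r\le CM\|\varphi\|_{L^{a'}} .
\]
The first bound follows by duality. For finite $\cJ$, the Burkholder--Davis--Gundy inequality and \eqref{c} give
\begin{equation}\label{BDG}
\E\sup_{r\le t}|y_r(x)|^{2a}\le C\,\E\,\cT(t)^a .
\end{equation}
Integration in $x$ and $t$ gives the second bound. The same argument applies with the sum in $\cT$ restricted to $j\in\cJ$. By dominated convergence, the tails of the series therefore tend to zero.

(ii) We use the following standard inequality in $L^\ell$, $2\le\ell<\infty$; see \cite{Brz}. For independent real Brownian motions $\beta_i$,
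\[
\E\Big\|\sum_i\int_0^tg_i\,\df\beta_i\Big\|_\ell^2\le C\,\E\int_0^t\Big\|\Big(\sum_i|g_i|^2\Big)^{1/2}\Big\|_\ell^2\,\df r .
\]
Together with \eqref{c}, it gives $\E\|Q_iz(t)\|_\ell^2\le C\,\E\sum_{j\ge\max\{i,1\}}\sup_{r\le t}m_j(r)$. For $s=0$ take $i=-1$. For $s>0$ multiply by $4^{si}$ and sum over $i\ge-1$.
\end{proof}

\subsection{A Gronwall estimate}

The next lemma will give both the propagation of regularity and uniqueness.

\begin{lemma}\label{lemG}
Let $s\ge0$ and $u^0\in\cH^s$, and let $u$ solve \eqref{lin} with $\E\int_0^T\|f\|_{\cH^s}^2\,\df t<\infty$. Assume that, for a process $K$ and a constant $\Lambda$, almost surely
\[
\|f(t)\|_{\cH^s}\le K(t)\,\|u(t)\|_{s,\ell}\quad\text{for a.e. }t\le T,\qquad\int_0^TK^4\,\df t\le\Lambda .
\]
Then
\[
\E\sup_{t\le T}\|u(t)\|_{\cH^s}^2+\E\Big(\int_0^T\|f\|_{\cH^s}\,\df t\Big)^2\le C_\Lambda\|u^0\|_{\cH^s}^2 .
\]
\end{lemma}

\begin{proof}
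Put $G(t)=\|u^0\|_{\cH^s}+\int_0^t\|f\|_{\cH^s}\,\df r$ and $Y(t)=\|u(t)\|_{s,\ell}$. Applying \eqref{mildU} on each shell and then Minkowski's inequality, we get
\[
\sum_{j\ge0}4^{sj}\sup_{r\le t}m_j(r)\le G(t)^2 .
\]
Hence $\|f_0(r)\|_{\cH^s}\le CG(t)$ for $r\le t$, and $\E\|z(t)\|_{s,\ell}^2\le C\,\E\,G(t)^2$ by Lemma \ref{lemz}(ii). From \eqref{mildS}, \eqref{smoothing} and \eqref{exps},
\[
Y(t)\le Ct^{-1/8}\|u^0\|_{\cH^s}+CG(t)+C\int_0^t(t-r)^{-1/8}\|f(r)\|_{\cH^s}\,\df r+\|z(t)\|_{s,\ell}.
\]
This shows first that $\E\int_0^TY^2\,\df t<\infty$. Next, by H\"older's inequality,
\[
\Big(\int_0^t(t-r)^{-1/8}KY\,\df r\Big)^2+\Big(\int_0^tKY\,\df r\Big)^2\le C_\Lambda\int_0^tY^2\,\df r .
\]
Therefore
\[
\E\,Y(t)^2\le Ct^{-1/4}\|u^0\|^2_{\cH^s}+C_\Lambda\int_0^t\E\,Y(r)^2\,\df r .
\]
Gronwall's lemma bounds $\E\int_0^TY^2\,\df t$, and hence $\E\,G(T)^2$, by $C_\Lambda\|u^0\|_{\cH^s}^2$.
\end{proof}

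\subsection{Powers of the stochastic convolution}

The following estimate is the key property of the shell noise. Its right-hand side involves the \emph{outer} radius $n_J$ of the first shell, whatever the inner radius is.

\begin{lemma}\label{lemZ}
Consider the shell noise, and assume that $\|u(t)\|_2^2\le M$ for all $t$. Let $J\ge1$ and $z^+=\sum_{j\ge J}z_j$. For non-negative integers $a\ne b$ there is $C$, depending on $M$ but not on $J$ or $u$, such that
\[
\E\int_0^T\big\|(z^+)^a\big(\overline{z^+}\big)^b\big\|_{H^{-1}}^2\,\df t\le C\,n_J^{-1/4}.
\]
\end{lemma}

\begin{proof}
Write $R=n_J$ and $h=a+b$. By Lemma \ref{lemz}(i) it suffices to treat the finite sums over $J\le j\le J'$, with constants independent of $J'$. Fix $t\le T$, and let $y_r$ be given by \eqref{y} with $Q=I$.

\textbf{Step 1: two small brackets.} Let $\varphi_r$ be an adapted $L^2$-valued process. By \eqref{brackets} and \eqref{count}, the bracket of $\int_0^\cdot\int_{\T^d}\varphi_r\,\df y_r$ with its conjugate has density at most
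\begin{equation}\label{small1}
C\|\varphi_r\|_2^2\,\sup_{j\ge J}\,n_j^{-d}\min\{n_j^2,(t-r)^{-1}\}\le C\|\varphi_r\|_2^2\,R^{-d/2}(t-r)^{-3/4}.
\end{equation}
Here we used $\min\{n^2,\lambda^{-1}\}\le n^{1/2}\lambda^{-3/4}$ and $d\ge1$.

Moreover $\df\langle y(x),y(x)\rangle_r=\tilde c(r,x)\,\df r$, where
\[
\tilde c(r)=-\sum_j\frac{2\nu}{Z_{\Sigma_j}}\,g_j(r)^2,\qquad g_j(r)=AS(t-r)\Pi_ju(r).
\]
We have $\|g_j\|_2\le C\min\{n_j^2,(t-r)^{-1}\}$ and $\|g_j\|_\infty\le Cn_j^{d/2}\|g_j\|_2$. Hence
\begin{equation}\label{small2}
\int_0^t\|\tilde c(r)\|_2\,\df r\le C\sum_{j\ge J}n_j^{-d/2-2}\int_0^\infty\min\{n_j^4,\lambda^{-2}\}\,\df\lambda\le CR^{-d/2}.
\end{equation}

\textbf{Step 2: the Fourier coefficients.} Fix $k\in\mathbb Z^d$, and set
\[
\zeta^{a,b}_r=\int_{\T^d}y_r^a\,\overline{y_r}^{\,b}\,\overline{e_k},\qquad Y=\sup_{r\le t}\|y_r\|_{2h}.
\]
Since $c$ does not depend on $x$, It\^o's formula gives
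\[
\df\zeta^{a,b}=\df\sM^{a,b}+ab\,c\,\zeta^{a-1,b-1}\,\df r+\int_{\T^d}\Big[\binom a2y^{a-2}\bar y^{\,b}\,\tilde c+\binom b2y^a\bar y^{\,b-2}\,\overline{\tilde c}\Big]\overline{e_k}\,\df x\,\df r ,
\]
where terms with a zero coefficient are absent. By \eqref{small1}, the martingale satisfies $\langle\sM^{a,b},\overline{\sM^{a,b}}\rangle_t\le CR^{-d/2}(1+Y)^{2h}$. By \eqref{c} and \eqref{small2},
\[
\sup_{r\le t}|\zeta_r^{a,b}|\le\sup_{r\le t}|\sM^{a,b}_r|+CR^{-d/2}(1+Y)^h+ab\,\cT(t)\sup_{r\le t}|\zeta_r^{a-1,b-1}| .
\]
The same inequality holds for the pairs $(a-i,b-i)$, $0\le i\le\min\{a,b\}$. None of these is $(0,0)$, because $a\ne b$, so they all have zero initial value. For the last pair the recursive term is absent. Therefore
\[
|\zeta^{a,b}_t|\le C(1+\cT(t))^h\Big(\sum_i\sup_{r\le t}|\sM_r^{a-i,b-i}|+R^{-d/2}(1+Y)^h\Big).
\]
By \eqref{BDG}, $\E\,Y^{4h}\le C\,\E\,\cT(t)^{2h}$. The Cauchy--Schwarz and Burkholder--Davis--Gundy inequalities now give, uniformly in $k$,
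\begin{equation}\label{coeff}
\E|\zeta_t^{a,b}|^2\le CR^{-d/2}\,\E(1+\cT(t))^{4h}.
\end{equation}

\textbf{Step 3: summation.} For every $g\in L^2$,
\[
\|g\|_{H^{-1}}^2\le\sum_{|k|\le R^{1/4}}|\hat g(k)|^2+R^{-1/2}\|g\|_2^2 .
\]
Take $g=y_t^a\overline{y_t}^{\,b}$ and integrate in $t$ and $\omega$. By \eqref{coeff} and Lemma \ref{lemz}(i), the result is at most $C(R^{-d/4}+R^{-1/2})\le CR^{-1/4}$.
\end{proof}

\section{A priori estimates}\label{S4}

\subsection{Local smooth solutions}

Let $u^0\in C^\infty$, and fix $s>\kappa(\frac d2+2)$, so that $\cH^s\subset C^2$. By \eqref{mildU}, equation \eqref{NLS} is equivalent to the ordinary differential equation
\[
\tilde u'=-\im\alpha\,U(t)^*F(U(t)\tilde u),\qquad\tilde u=U^*u .
\]
By Lemma \ref{lemF}, the right-hand side is continuous, and Lipschitz on bounded subsets of $\cH^s$ uniformly in $t$ and $\omega$. Picard iteration gives a unique maximal adapted solution $u\in C([0,\tau);\cH^s)$. If $\tau<\infty$, its $\cH^s$ norm is unbounded. The stopping times $\tau_n=n\wedge\inf\{t:\|u(t)\|_{\cH^s}\ge n\}$ increase to $\tau$.

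The mass $M=\|u^0\|_2^2$ is conserved, and so $\|f_0\|_\infty\le C\sqrt M$. We set $u=0$ on $[\tau,\infty)$ in the definition of $\xi$ and $z_j$. These processes are then defined for all times, and Lemmas \ref{lemz}(i) and \ref{lemZ} apply to them. On $[0,\tau)$ we have $u=w+z$, with $f=-\im\alpha F(u)$ in \eqref{mildS} and $w\in C([0,\tau);\cH^s)$.

This section is devoted to the following bound.

\begin{proposition}\label{apriori}
Let the parameters and the noise be as in Theorem \ref{thmS} or Theorem \ref{thmP}. For all $T\ge1$ and $b,\varepsilon>0$ there is $\Lambda$ such that
\[
\Prob\Big(\int_0^{T\wedge\tau}\|u(t)\|_q^q\,\df t>\Lambda\Big)\le\varepsilon
\]
for every smooth $u^0$ with $\|u^0\|_\infty\le b$. In the case of Theorem \ref{thmP}(i) we also require $\|u^0\|_{H^1}\le b$.
\end{proposition}

By Lemma \ref{lemz}(i), it is enough to prove that
\begin{equation}\label{goal}
\sup_{t<T\wedge\tau}\|w(t)\|_\infty\quad\text{is bounded in probability, uniformly over such }u^0 .
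\end{equation}
In the rest of the section the constants may depend on $b$.

We shall use It\^o's formula in the following form. Let $\gamma=1$, $p>2$ and $\nu>\nu_*(p)$. Suppose that $v$ has continuous paths in $C^2$ and that
\[
\df v=[(\nu-\im)\Delta v+g]\,\df t+\df\eta ,
\]
where $g$ is continuous and $\eta$ is a Fourier projection of $\xi$ with $\df\langle\eta(x),\overline{\eta(x)}\rangle=\lambda(t)\,\df t$. Apply It\^o's formula to $|v(t,x)|^p$ and integrate in $x$. By Lemma \ref{lemA1} there are $c>0$ and a local martingale $\sM$ such that
\begin{equation}\label{ItoLp}
\df\|v\|_p^p\le\Big[-cD_p(v)+p\operatorname{Re}\int|v|^{p-2}\bar v\,g+C\lambda\int|v|^{p-2}\Big]\df t+\df\sM,
\qquad D_p(v)=\int|v|^{p-2}|\nabla v|^2 .
\end{equation}

\subsection{The shell noise}

\begin{proof}[Proof of \eqref{goal} in the case of Theorem \ref{thmS}]
Choose $p>\max\{d\sigma,2\}$ with $\nu>\nu_*(p)$. Let $q_1$ and $\mu$ be given by Lemma \ref{lemA2}, and set
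\begin{equation}\label{Ldef}
\beta=2\mu+d+5,\qquad L=\lceil4\beta(2p+4\sigma)\rceil .
\end{equation}
These numbers depend only on $d,\sigma,\nu$. Let $J$ be a large index given by \ref{H2}, and put
\[
N=n_{J-1},\qquad\Theta=N^\beta,\qquad z^-=\sum_{1\le j<J}z_j,\qquad z^+=\sum_{j\ge J}z_j,\qquad v=w+z^- .
\]
No constant below depends on $J$. On $[0,\tau)$ we have $u=v+z^+$ and
\[
\df v=\big[(\nu-\im)\Delta v+f_0-\im\alpha F(v+z^+)\big]\df t+\df\xi^-,\qquad\xi^-=\sum_{1\le j<J}\Pi_j\xi .
\]
By \eqref{brackets}, the bracket of $\xi^-$ has density $\lambda\le2\nu N^2M$. We may assume that $\|u^0\|_\infty<\Theta$, and we define
\[
\rho=T\wedge\tau\wedge\inf\{t<\tau:\|v(t)\|_\infty\ge\Theta\}.
\]

\textbf{Step 1: the nonlinear term.} Its contribution to \eqref{ItoLp} is
\[
I=p\alpha\int|v|^{p-2}\,P(v,z^+),\qquad P(v,\zeta)=|v+\zeta|^{2\sigma}\operatorname{Im}(\bar v\zeta).
\]
The reflection of $\zeta$ across the line $\mathbb Rv$ preserves $|\zeta|$ and changes the sign of $P$. Hence $P(v,\cdot)$ has zero mean on every circle centred at the origin. Since $P$ is a polynomial, it follows that
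\[
P(v,\zeta)=\sum_{a\ne a'}P_{aa'}(v,\bar v)\,\zeta^a\bar\zeta^{a'},
\]
a finite sum in which each $P_{aa'}$ is homogeneous of degree between $1$ and $2\sigma+1$. The function $\Gamma_{aa'}(v)=|v|^{p-2}P_{aa'}(v,\bar v)$ is of class $C^1$. For $t<\rho$,
\[
|\Gamma_{aa'}(v)|\le C\Theta^{p+2\sigma-1},\qquad|\nabla\Gamma_{aa'}(v)|\le C\Theta^{2\sigma}|v|^{p-2}|\nabla v| .
\]
Thus $\|\Gamma_{aa'}(v)\|_{H^1}^2\le C\Theta^{2p+4\sigma}(1+D_p(v))$. By duality and Young's inequality,
\[
|I|\le c\,(1+D_p(v))+\mathcal R,\qquad\mathcal R=C\Theta^{2p+4\sigma}\sum_{a\ne a'}\big\|(z^+)^a\big(\overline{z^+}\big)^{a'}\big\|_{H^{-1}}^2 ,
\]
where $c$ is the constant in \eqref{ItoLp}. Since $n_J\ge N^L$, Lemma \ref{lemZ} and \eqref{Ldef} give
\begin{equation}\label{Rsmall}
\E\int_0^T\mathcal R\,\df t\le CN^{\beta(2p+4\sigma)-L/4}\le C .
\end{equation}

\textbf{Step 2: the $L^p$ norm.} We insert the bound for $I$ in \eqref{ItoLp}, and use
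\[
|v|^{p-1}+N^2|v|^{p-2}\le C(|v|^p+N^p).
\]
On $[0,\rho)$ we obtain
\[
\df\|v\|_p^p\le\big[C\|v\|_p^p+CN^p+\mathcal R\big]\df t+\df\sM .
\]
Multiply by $e^{-Ct}$ and use \eqref{Rsmall}. For every $n$ and every stopping time $\rho'\le\rho\wedge\tau_n$ we get $\E\|v(\rho')\|_p^p\le CN^p$. Take for $\rho'$ the minimum of $\rho\wedge\tau_n$ and the first time at which $\|v\|_p\ge N^2$, and let $n\to\infty$. This gives
\begin{equation}\label{Lp}
\Prob\Big(\sup_{t<\rho}\|v(t)\|_p>N^2\Big)\le CN^{-p}.
\end{equation}

\textbf{Step 3: the level $\Theta$ is not reached.} Integration by parts gives
\[
z^-(t)=\xi^-(t)+(\nu-\im)\int_0^t\Delta S(t-r)\xi^-(r)\,\df r .
\]
These functions have frequencies at most $N$. By Bernstein's and Doob's inequalities,
\[
\E\sup_{t\le T}\|z^-\|_\infty\le CN^{d/2+2}\,\E\sup_{t\le T}\|\xi^-\|_2\le CN^{d/2+3}.
\]
Combine this with \eqref{Lp} and Lemma \ref{lemz}(i). Outside an event of probability at most $C/N$,
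\[
\sup_{t<\rho}\|v\|_p\le N^2,\qquad\sup_{t\le T}\|z^-\|_\infty\le N^{d+4},\qquad\|z\|_{L^{q_1}((0,T)\times\T^d)}+\|z^-\|_{L^{q_1}((0,T)\times\T^d)}\le N^2 .
\]
For large $N$ we may then apply Lemma \ref{lemA2} on every interval $[0,t]$, $t<\rho$, with $B=N^2$ and $\zeta=z^-$. It yields
\[
\sup_{t<\rho}\|w\|_\infty\le CN^{2\mu},\qquad\sup_{t<\rho}\|v\|_\infty\le CN^{2\mu}+N^{d+4}\le\Theta/2 .
\]
By continuity, $\rho=T\wedge\tau$. We have shown that
\[
\Prob\Big(\sup_{t<T\wedge\tau}\|w(t)\|_\infty>CN^{2\mu}\Big)\le C/N .
\]
By \ref{H2}, $N$ can be taken arbitrarily large. This proves \eqref{goal}.
\end{proof}

\subsection{The phase noise}

\begin{proof}[Proof of \eqref{goal} in the case of Theorem \ref{thmP}]
It suffices to find $p\ge2$ with $\gamma p>d\sigma$ such that $\sup_{t<T\wedge\tau}\|u\|_p$ is bounded in probability, uniformly in $u^0$. Indeed $\|w\|_p\le\|u\|_p+\|z\|_p$, so that \eqref{goal} then follows from Lemma \ref{lemz}(i) and Lemma \ref{lemA2} with $\zeta=z$. In case (ii) we take $p=2$ and use the conservation of mass.

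In case (i), choose $p>\max\{d,4\}$ with $\nu>\nu_*(p)$. Put $X=\|\nabla u\|_2^2$ and $\Phi_a=1+\|u\|_a^a$. We apply \eqref{ItoLp} to $v=u$, for which $\lambda\le2\nu X$. The nonlinear term drops out. For $a=4$ and $a=p$ we get
\begin{equation}\label{Phia}
\df\Phi_a\le\Big[-cD_a(u)+C\Phi_a+CX\int|u|^{a-2}\Big]\df t+\df\sM_a .
\end{equation}
The operators $U(t)$ are now Fourier multipliers of modulus one. Hence, by \eqref{mildU},
\[
\frac{\df X}{\df t}=2\operatorname{Re}\int\nabla\bar u\cdot\nabla\big(-\im\alpha|u|^2u\big)\le2|\alpha|\,D_4(u).
\]
For $a=4$ the integral in \eqref{Phia} is the mass. If $\delta>0$ satisfies $2|\alpha|\delta\le c$, then
\[
\df(\Phi_4+\delta X)\le C(\Phi_4+\delta X)\,\df t+\df\sM_4 .
\]
Thus $e^{-Ct}(\Phi_4+\delta X)$, stopped at $\tau_n$, is a positive supermartingale. It follows that
\[
\Prob\Big(\sup_{t<T\wedge\tau}X\ge h\Big)\le C/h\qquad\text{for all }h\ge1 .
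\]
Until $X$ reaches $h$, inequality \eqref{Phia} gives $\df\Phi_p\le Ch\,\Phi_p\,\df t+\df\sM_p$. The same argument then shows that, for all $h'>0$,
\[
\Prob\Big(\sup_{t<T\wedge\tau}\Phi_p\ge h'\Big)\le\frac Ch+\frac{Ce^{ChT}}{h'} .
\]
Choose first $h$ and then $h'$ large.
\end{proof}

\section{Existence and uniqueness of global strong solutions}\label{S5}

We now deduce Theorems \ref{thmS} and \ref{thmP} from Proposition \ref{apriori}. The argument is the same for both. Conservation of mass was established in Section \ref{S3}.

\subsection{Smooth initial data}

Let $u^0\in C^\infty$, and let $s$, $u$, $\tau$ be as in Section \ref{S4}. Given $T$ and $\varepsilon$, take $\Lambda$ from Proposition \ref{apriori}, and put
\[
\rho_n=T\wedge\tau_n\wedge\inf\Big\{t<\tau:\int_0^t\|u\|_q^q\,\df r\ge\Lambda+1\Big\}.
\]
The solution of \eqref{lin} with $f=-\im\alpha\mathbf 1_{[0,\rho_n]}F(u)$ agrees with $u$ up to time $\rho_n$. By \eqref{tame}, it satisfies the assumptions of Lemma \ref{lemG} with
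\[
K=C\,\mathbf 1_{[0,\rho_n]}\|u\|_q^{2\sigma},
\]
since $8\sigma\le q$. The bound on $\int_0^TK^4$ does not depend on $n$. Letting $n\to\infty$, we obtain for every $s'\in(0,s]$
\begin{equation}\label{reg}
\E\bigg[\mathbf 1_E\Big(\int_0^{T\wedge\tau}\|\alpha F(u)\|_{\cH^{s'}}\,\df t\Big)^2\bigg]\le C_{\Lambda,s'}\|u^0\|_{\cH^{s'}}^2,\qquad E=\Big\{\int_0^{T\wedge\tau}\|u\|_q^q\,\df t\le\Lambda\Big\}.
\end{equation}
Take $s'=s$. By \eqref{mildU}, almost surely on $E$ the norm $\|u\|_{\cH^s}$ is bounded on $[0,T\wedge\tau)$, and so $\tau>T$. Hence $\Prob(\tau\le T)\le\varepsilon$. Since $T$ and $\varepsilon$ are arbitrary, $\tau=\infty$ almost surely.

This holds for every large $s$. By local uniqueness, the paths of $u$ belong to $C([0,\infty);C^\infty)$, and \eqref{reg} holds for all $s'>0$.

\subsection{Pathwise uniqueness}

Let $u_1,u_2$ be global strong solutions with data $u_1^0,u_2^0$. For $\Lambda>0$ put
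\[
\rho=T\wedge\inf\Big\{t:\int_0^t\big(\|u_1\|_q^q+\|u_2\|_q^q\big)\,\df r\ge\Lambda\Big\}.
\]
Up to time $\rho$, the difference $u_1-u_2$ solves \eqref{lin} with $f=-\im\alpha\mathbf 1_{[0,\rho]}(F(u_1)-F(u_2))$. Since $4\sigma+2\le q$, the integral $\int_0^T\|f\|_2^2\,\df t$ is bounded by a constant. By \eqref{tame} and Lemma \ref{lemG} with $s=0$,
\begin{equation}\label{stab}
\E\sup_{t\le\rho}\|u_1-u_2\|_2^2+\E\Big(\int_0^\rho\|\alpha F(u_1)-\alpha F(u_2)\|_2\,\df t\Big)^2\le C_\Lambda\|u_1^0-u_2^0\|_2^2 .
\end{equation}
Almost surely, $\rho=T$ for all large $\Lambda$. Thus solutions with the same datum coincide.

\subsection{Bounded initial data}

Let $u^0$ be as in the theorems, and let $u_n$ be the global smooth solution with datum $\chi_nu^0$. These data converge to $u^0$ in $L^2$. They are bounded in $L^\infty$, and in every space $\cH^s$ that contains $u^0$.

By Proposition \ref{apriori}, the integrals $\int_0^T\|u_n\|_q^q\,\df t$ are bounded in probability, uniformly in $n$. By \eqref{stab}, the sequences $u_n$ and $\alpha F(u_n)$ are therefore Cauchy in probability, in $C([0,T];L^2)$ and in $L^1(0,T;L^2)$ respectively. Along a subsequence they converge almost surely, for every $T$, to an adapted process $u$ and to $\alpha F(u)$.

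By Fatou's lemma, $u\in L^q((0,T)\times\T^d)$ almost surely. Passing to the limit in \eqref{mildU}, we see that $u$ is a global strong solution.

Finally, let $u^0\in\cH^s$ with $s>0$. By \eqref{reg}, the integrals $\int_0^T\|\alpha F(u_n)\|_{\cH^s}\,\df t$ are bounded in probability, uniformly in $n$. By Fatou's lemma, $\alpha F(u)\in L^1(0,T;\cH^s)$ almost surely. Formula \eqref{mildU} then shows that $u\in C([0,T];\cH^s)$. This completes the proof of Theorems \ref{thmS} and \ref{thmP}.\qed

\appendix

\section{Two deterministic lemmas}\label{SA}

The first lemma is the classical dissipativity condition for the Ginzburg--Landau operator, see \cite{DGL}.

\begin{lemma}\label{lemA1}
If $p>2$ and $\nu>\nu_*(p)$, there is $c>0$ such that, for all $v\in C^2(\T^d)$,
\[
p\operatorname{Re}\int|v|^{p-2}\bar v\,(\nu-\im)\Delta v\le-c\int|v|^{p-2}|\nabla v|^2 .
\]
\end{lemma}

\begin{proof}
Where $v\ne0$, write $\bar v\nabla v/|v|=a+\im b$ with $a,b\in\mathbb R^d$, so that $|\nabla v|^2=|a|^2+|b|^2$. After an integration by parts, the left-hand side equals
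\[
-p\int|v|^{p-2}\big[\nu(p-1)|a|^2+(p-2)\,a\cdot b+\nu|b|^2\big].
\]
The quadratic form in brackets is positive definite when $(p-2)^2<4\nu^2(p-1)$.
\end{proof}

The second lemma turns a subcritical $L^p$ bound into an $L^\infty$ bound, with polynomial dependence.

\begin{lemma}\label{lemA2}
Let $p\ge2$ and $\gamma p>d\sigma$. There are finite $q_1\ge p$ and $\mu\ge1$, depending only on $d,\sigma,\gamma,p$, with the following property. Let $t_1\le T$ and $B\ge1$, and let $w\in C([0,t_1]\times\T^d)$ satisfy
\[
w(t)=S(t)u^0+\int_0^tS(t-r)\big[f_0-\im\alpha F(w+z)\big](r)\,\df r,\qquad\|w(t)\|_p\le B+\|\zeta(t)\|_p .
\]
Assume that $u^0$ and $f_0$ are bounded by $B$, and that $z$ and $\zeta$ have norm at most $B$ in $L^{q_1}((0,t_1)\times\T^d)$. Then $\sup_{t\le t_1}\|w(t)\|_\infty\le CB^\mu$, with $C$ independent of $t_1$ and $B$.
\end{lemma}

\begin{proof}
Choose $q_1\ge\max\{p,(d+2)(2\sigma+1)\}$ so large that
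\[
\vartheta:=\frac{d\sigma}{\gamma p}+\frac{2\sigma}{q_1}<1 .
\]
Let $V=1+\sup_{t\le t_1}\|w(t)\|_\infty$ and $h=\delta V^{-2\sigma}$, where $\delta\in(0,1)$ will be chosen below.

Fix $t\le t_1$. If $t<2h$, put $t'=0$. Otherwise pick $t'\in[t-2h,t-h]$ with $\|\zeta(t')\|_p\le h^{-1/q_1}B$. In both cases \eqref{smoothing} gives
\[
\|S(t-t')w(t')\|_\infty\le CB\,h^{-\frac d{2\gamma p}-\frac1{q_1}}=C_\delta BV^\vartheta .
\]
Split $F(w+z)=F_1+F_2$ with $|F_1|\le CV^{2\sigma+1}$ and $|F_2|\le C|z|^{2\sigma+1}$. In Duhamel's formula on $[t',t]$, the terms $f_0$ and $F_1$ contribute at most $CB+ChV^{2\sigma+1}=CB+C\delta V$. By \eqref{smoothing} and H\"older's inequality, $F_2$ contributes at most
\[
C\int_0^t(t-r)^{-\frac d{2(d+2)}}\|F_2(r)\|_{d+2}\,\df r\le CB^{2\sigma+1}.
\]
Hence
\[
V\le C_\delta BV^\vartheta+C\delta V+CB^{2\sigma+1}.
\]
Choose $\delta$ with $C\delta\le\frac12$. The claim follows with $\mu=\max\{2\sigma+1,(1-\vartheta)^{-1}\}$.
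\end{proof}

\end{document}
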